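\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exas}[thm]{Examples}
\newtheorem{sit}[thm]{}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Cancellation for threefolds fibered by planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a smooth complex affine threefold with an $\A^2$-fibration over a smooth affine curve $B$. We show that $W$ is the cylinder over a surface $\A^1$-fibered over $B$ if and only if the fibers have smooth support and $H_3(W,\Z)=0$, and we classify these threefolds over $B$. Cancellation fails for almost all such surfaces, but it holds for their cylinders: if $B\not\cong\A^1$, or if two fibers have no reduced component, then $Y\times\A^n\cong W\times\A^n$ implies $Y\cong W$. This remains true for cylinders over normal surfaces. In the remaining case, if $\Pic W$ is torsion free, then $W$ is determined by the rank of $\Pic W$ and the divisibility of the canonical class. In particular, we obtain the classification up to abstract isomorphism of the cylinders over all generalized Danielewski--Fieseler surfaces.
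\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

We work over $\C$. Following \cite{FKZ1}, we call a variety $W$ a \emph{Zariski factor} if $Y\times\A^n\cong W\times\A^n$ implies $Y\cong W$ for every variety $Y$ and every $n$. The Zariski Cancellation Problem asks which affine varieties have this property.

Flenner, Kaliman, and Zaidenberg studied the problem for normal affine surfaces $X$ with an $\A^1$-fibration over a smooth affine curve $B$. They proved that $X$ is a Zariski factor only when it is a line bundle over $B$ or a cyclic quotient of a line bundle \cite[Thm.\ 0.3]{FKZ1}. They then classified, up to isomorphism over $B$, the cylinders $X\times\A^1$ over \emph{GDF surfaces}, that is, over those $X$ whose fibers are all reduced \cite[Thm.\ 0.3]{FKZ2}. Dubouloz \cite{Du2} extended this relative classification to smooth surfaces with multiple fibers.

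These results compare a cylinder with other cylinders over the same base. Here we ask which threefolds are cylinders, whether cancellation holds for them, and when two of them are isomorphic as abstract varieties.

An \emph{$\A^2$-fibration} is a surjective morphism $\pi\colon W\to B$ from a normal affine threefold whose general fiber is isomorphic to $\A^2$. By a theorem of Sathaye \cite{Sa}, such a fibration is locally trivial if every fiber is a reduced plane. Kaliman \cite{Ka} characterized $\A^3$ among the factorial threefolds with an $\A^2$-fibration and $H_3=0$. Our first theorem allows reducible and multiple fibers.

\begin{thm}\label{thm:structure}
For an $\A^2$-fibration $\pi\colon W\to B$ on a smooth affine threefold the following conditions are equivalent:
\begin{itemize}
\item[(i)] the support of every fiber is smooth, and $H_3(W,\Z)=0$;
\item[(ii)] the support of every fiber is a disjoint union of affine planes;
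\item[(iii)] $W\cong_B X\times\A^1$ for a smooth affine surface $X$ which is $\A^1$-fibered over $B$.
\end{itemize}
Two such threefolds are isomorphic over $B$ if and only if there is a bijection over $B$ between their fiber components which preserves the multiplicities and the canonical class.
\end{thm}

We say that a fibration over $B$ is \emph{mobile} if $B\cong\A^1$ and at most one fiber has no reduced component. Our main result is a cancellation theorem in dimension three.

\begin{thm}\label{thm:main}
Let $W\to B$ be either a threefold satisfying the conditions of Theorem \ref{thm:structure}, or the cylinder over a normal affine surface $\A^1$-fibered over $B$. If the fibration is not mobile, then $W$ is a Zariski factor.
\end{thm}

Thus for these surfaces the failure of cancellation disappears after one step. In the non-mobile case every isomorphism respects the fibration (Lemma \ref{lem:vertical}), so Theorem \ref{thm:structure} also gives the abstract classification. In the mobile case the threefold retains very little of its fibration.

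\begin{thm}\label{thm:mobile}
Let $W$ and $W'$ carry mobile fibrations satisfying the conditions of Theorem \ref{thm:structure}, and suppose that $\Pic W$ is torsion free. Then every group isomorphism $\Pic W\to\Pic W'$ sending $K_W$ to $K_{W'}$ is induced by an isomorphism $W\cong W'$.
\end{thm}

So such a threefold is determined by two integers, the rank $\rho$ of $\Pic W$ and the divisibility $d\ge 0$ of $K_W$. The number of degenerate fibers, their positions, and their multiplicities play no further role. For instance,
\begin{align*}
\{x(x-1)y=z^2-1\}\times\A^1&\cong\{xy=z^3-1\}\times\A^1,\\
\{x+x^2y=z^2(z-1)^3\}\times\A^1&\cong\{xy=z^2-1\}\times\A^1.
\end{align*}
The closest earlier results of this kind are the Danilov--Gizatullin isomorphism theorem \cite{DG} and its extension by Dubouloz \cite{Du1} to affine bundles over $\mathbb P^1$.

\begin{cor}\label{cor:GDF}
Let $X$ be a GDF surface over $\A^1$, and let $l_{i,1},\dots,l_{i,N_i}$ be the levels, in the sense of \cite{FKZ2}, of the components of its $i$-th reducible fiber. Put
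$$\rho(X)=\sum_i(N_i-1),\qquad d(X)=\gcd_{i,j}\,(l_{i,j}-l_{i,1}).$$
A GDF surface $X'$ over $B'$ satisfies $X'\times\A^1\cong X\times\A^1$ if and only if $B'\cong\A^1$, $\rho(X')=\rho(X)$, and $d(X')=d(X)$.
\end{cor}

For all other bases the abstract classification of GDF cylinders is given by \cite[Cor.\ 0.4]{FKZ2}. We also obtain the following case of \cite[Conj.\ 1.1]{FKZ1}. For GDF surfaces over $\A^1$ with a single degenerate fiber it is due to Bandman and Makar-Limanov \cite{BML}.

\begin{cor}\label{cor:Giz}
Let $X$ be a smooth affine surface with torsion free Picard group. If $\SAut(X\times\A^1)$ has an open orbit, then $X\times\A^1$ is isomorphic to the cylinder over a Gizatullin surface.
\end{cor}

\begin{rems}
1. Theorem \ref{thm:main} has no analogue in dimension four. There are $\A^3$-fibrations over $\A^1$ which are stably trivial but not Zariski locally trivial at $0$; see \cite{OAI} and \cite[Thm.\ B and \S2.7]{ADWW}. Restricting them to $B=\A^1\setminus\{1\}$ shows that $B\times\A^3$ is not a Zariski factor.

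2. For mobile fibrations we prove cancellation only over $B$ (Theorem \ref{thm:relative}). In particular, we do not settle the cancellation problem for $\A^3$. Nor do we give the abstract classification in the mobile case when $W$ is singular or $\Pic W$ has torsion.
\end{rems}

Section \ref{sec:prelim} collects the facts that we use. A degenerate fiber can be viewed as a finite Galois invariant family of disjoint polydiscs over the field of Puiseux series, and in Section \ref{sec:polydiscs} we find a normal form for such families. Section \ref{sec:relative} gives the classification over $B$. Theorems \ref{thm:structure} and \ref{thm:main} are proved in Section \ref{sec:proof}. Theorem \ref{thm:mobile} and its corollaries are proved in Section \ref{sec:mobile}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B$ is a smooth affine curve. A \emph{line} and a \emph{plane} are varieties isomorphic to $\A^1$ and $\A^2$. For a field $k$ we let $\SAut_2(k)$ be the group of automorphisms of $\Spec k[u,v]$ with Jacobian $1$.

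\begin{sit}[\emph{Classical theorems}]\label{sit:classical} We use the following results.
\begin{itemize}
\item[(a)] (Jung, van der Kulk; see \cite[Ch.\ 5]{vdE}.) The automorphism group of $\A^2_k$ is generated by linear maps and the \emph{shears} $(u+q(v),v)$ and $(u,v+q(u))$. The shears generate $\SAut_2(k)$. If a variable $p\in\C[u,v]$ involves both $u$ and $v$, then, possibly after exchanging $u$ and $v$, there is an integer $e\ge1$ such that the leading form of $p$ for the weights $\deg u=1$, $\deg v=e$ is $a(v-cu^e)^n$ with $ac\ne0$.
\item[(b)] (\cite{AM,Su}.) Every closed line in $\A^2$ is the zero set of a variable.
\item[(c)] (\cite{Sa}.) Let $R$ be a discrete valuation ring containing $\mathbb Q$, and let $A\supset R$ be a domain finitely generated over $R$. If the generic and the closed fibers of $\Spec A$ are affine planes, then $A$ is a polynomial ring in two variables over $R$.
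\item[(d)] (\cite{Fu1,MS}.) The plane is a Zariski factor.
\item[(e)] (\cite{KZ}.) An $\A^2$-fibration is trivial over a dense open subset of $B$.
\end{itemize}
\end{sit}

Suppose that $W$ is smooth. By (e), $\Pic W$ is the group of divisors supported on fibers, modulo the pullbacks of principal divisors on $B$. Hence a bijection of fiber components over $B$ which preserves multiplicities induces an isomorphism of Picard groups. This explains the last condition of Theorem \ref{thm:structure}.

\begin{defi}[\emph{Plane fibration}]\label{def:plane}
An $\A^2$-fibration $W\to B$ is a \emph{plane fibration} if for every $b\in B$, with local parameter $t$, there is $N\ge1$ with the following property: the closed fiber of the normalization $\widetilde W$ of $W\times_B\Spec\C[[t^{1/N}]]$ is a disjoint union of reduced planes.
\end{defi}

In this situation $\widetilde W$ is smooth over $\C[[t^{1/N}]]$, so the property persists for all multiples of $N$.

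\begin{exas}\label{ex:plane}
1. The cylinder over a normal $\A^1$-fibered affine surface is a plane fibration. Indeed, a cyclic base change followed by normalization makes all fibers of the surface reduced \cite[Lem.\ 2.3]{FKZ1}, and these fibers are disjoint unions of lines \cite[Ch.\ 3, \S1.4]{Mi2}.

2. Let $W$ be smooth and satisfy condition (ii) of Theorem \ref{thm:structure}. Let $F$ be a component of multiplicity $m$ over $b$. Remove the other components of this fiber and restrict to $\Spec\C[[t]]$. Locally $t$ is a unit times an $m$-th power, so adjoining $z=t^{1/m}$ and normalizing gives an \'etale $\mu_m$-cover. As $F$ is simply connected, the closed fiber of the cover consists of $m$ reduced planes, which are permuted freely. Hence $W$ is a plane fibration. We call the fibrations of this example \emph{regular plane fibrations}.
\end{exas}

\section{Configurations of polydiscs}\label{sec:polydiscs}

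In this section $K=\C((t))$, $\bar K$ is its algebraic closure with the $t$-adic absolute value, $D=\{a\in\bar K:|a|\le1\}$, and $\Gamma=\mathrm{Gal}(\bar K/K)$. Every finite extension of $K$ has the form $\C((z))$ with $z^N=t$, so our results apply to it as well. Discs are closed and have radii in $|\bar K^\times|$.

\begin{defi}[\emph{Polydiscs}]
A \emph{polydisc} is a subset $\Delta=\{|f|\le1,\ |g|\le1\}$ of $\bar K^2$, where $\bar K[f,g]=\bar K[u,v]$. The pair $(f,g)$ is a \emph{frame} of $\Delta$. We say that $\Delta$ is \emph{defined over} a field $L$ if it has a frame in $L[u,v]$. A \emph{box} is a polydisc of the form $\{|u|\le r,\ |v|\le s\}$.

The polynomials bounded by $1$ on $\Delta$ form the ring $D[f,g]$. Hence the \emph{residue plane} $\bar\Delta=\Spec\C[\bar f,\bar g]$ and the \emph{volume} $\vol\Delta=|\partial(u,v)/\partial(f,g)|$ do not depend on the frame.
\end{defi}

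\begin{sit}[\emph{Inclusions and centers}]\label{sit:inclusion}
Let $\Delta\subset P$ be polydiscs. A frame of $P$ is expressed in a frame of $\Delta$ by polynomials with coefficients in $D$, so $\vol\Delta\le\vol P$. If equality holds, then by the formal inverse function theorem the inverse substitution also has coefficients in $D$, and $\Delta=P$. Otherwise the induced map $\bar\Delta\to\bar P$ has Jacobian zero. The closure of its image is then a point or an irreducible curve, which we call the \emph{center} of $\Delta$ in $P$.

We will often use the following consequence. Let $h\in\SAut_2(\bar K)$. If $g\in\SAut_2(\bar K)$ is uniformly close enough to $h$ on $\Delta$, then $g(\Delta)\subset h(\Delta)$, and so $g(\Delta)=h(\Delta)$.
\end{sit}

The steps in the next proof are N\'eron blowups with center a line. They are the standard tool for families of planes; cf.\ \cite{Sa,Ka}.

\begin{lem}\label{lem:center}
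If $\Delta\subsetneq P$ are polydiscs, then the center of $\Delta$ in $P$ is a point or a line.
\end{lem}

\begin{proof}
Choose $L=\C((z))$ over which $\Delta$ and $P$ are defined. All polydiscs and frames in this proof are defined over $L$.

Let $Q$ be a polydisc and $\ell\subset\bar Q$ a line. By \ref{sit:classical}(b) there is a frame $(f,g)$ of $Q$ with $\ell=\{\bar f=0\}$. The polydisc $Q_\ell=\{|f|\le|z|,\ |g|\le1\}$ depends only on $\ell$. We say that it is obtained from $Q$ by a \emph{step}. If $\Delta\subsetneq Q$, then $Q_\ell$ contains $\Delta$ exactly when $\ell$ contains the center of $\Delta$. Call $Q\supset\Delta$ \emph{good} if $\Delta$ can be reached from $Q$ by finitely many steps. It suffices to show that every $Q\supset\Delta$ is good.

\smallskip
\noindent{\bf Claim.} \emph{If $Q_\ell\supset\Delta$, then $Q$ is good if and only if $Q_\ell$ is good.}
\smallskip

The `if' part is clear. For the converse we use induction on $\vol Q/\vol\Delta$. Since $Q$ is good, some $Q_{\ell'}$ is good, and we may assume $\ell'\neq\ell$. Then the center of $\Delta$ is a point $x\in\ell\cap\ell'$. Put $Q_x=\{|f|\le|z|,\ |g|\le|z|\}$, where $(f,g)$ is a frame of $Q$ whose reduction vanishes at $x$. This polydisc does not depend on the frame and contains $\Delta$. It is obtained by a step from $Q_{\ell'}$, so it is good by induction. It is also obtained by a step from $Q_\ell$, so $Q_\ell$ is good. This proves the claim.

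\smallskip
Now let $(f,g)$ be any coordinate system of $L[u,v]$, and consider the polydiscs $\{|f|\le r,\ |g|\le s\}$ containing $\Delta$, with $r,s\in|L^\times|$. Any two of them are obtained by steps from a third one. By the claim they are either all good or all not good. This alternative is unchanged if we exchange or rescale $f$ and $g$. It is also unchanged if we replace $g$ by $g+q(f)$, because for $s\gg r\gg0$ the polydisc stays the same. By \ref{sit:classical}(a) it does not depend on $(f,g)$ at all. Since $\Delta$ itself is good, every $Q\supset\Delta$ is good.
\end{proof}

\begin{lem}\label{lem:parallel}
Let $\Delta,\Delta'\subset P$ be disjoint polydiscs whose centers are distinct lines $\ell$ and $\ell'$. Then $\ell\cap\ell'=\emptyset$.
\end{lem}

\begin{proof}
Let the three polydiscs be defined over $\C((z))$. Put $R=\C[[z]]$ and use a frame to identify $P$ with $\A^2_R(D)$. Restrict the inclusion $\Delta\subset P$ to a general straight line with complex coefficients in a frame of $\Delta$. This gives a morphism $\gamma\colon\A^1_R\to\A^2_R$ such that $\gamma(D)\subset\Delta$ and the reduction of $\gamma$ is a finite map onto $\ell$. Define $\gamma'$ in the same way for $\Delta'$.

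Suppose that $\ell$ meets $\ell'$. Then the subscheme $Z=\{\gamma(s)=\gamma'(s')\}$ of $\Spec R[s,s']$ has a finite nonempty closed fiber. At a point of this fiber, $z$ and the two equations of $Z$ form a system of parameters of a regular local ring. So the completed local ring of $Z$ at this point is finite and flat over $R$, and $Z$ has a $D$-point. This gives a point of $\Delta\cap\Delta'$, a contradiction.
\end{proof}

\begin{defi}[\emph{Configurations}]
A \emph{configuration} over $K$ is a finite nonempty $\Gamma$-stable set $\cD$ of pairwise disjoint polydiscs. For $\Delta\in\cD$ we let $K_\Delta$ be the fixed field of the stabilizer of $\Delta$. We call $\cD$ \emph{regular} if every $\Delta\in\cD$ is defined over $K_\Delta$.

A partition $\cD=\bigsqcup_{i\in I}\cD_i$ is \emph{separated} if $\Gamma$ permutes the parts and their projections to the $u$-axis lie in pairwise disjoint discs.
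\end{defi}

\begin{lem}\label{lem:split}
After applying an element of $\SAut_2(K)$, a configuration $\cD$ either consists of one box or has a separated partition with at least two parts.
\end{lem}

\begin{proof}
Let all members of $\cD$ be defined over $L=\C((z))$. Consider the boxes with radii in $|L^\times|$ which contain all members of $g(\cD)$ for some $g\in\SAut_2(K)$. Choose such a box
$$P=\{|u|\le|t^\alpha|,\ |v|\le|t^\beta|\}$$
of minimal volume, and assume that $g$ is the identity. If $P\in\cD$, then $\cD=\{P\}$. Otherwise, by Lemma \ref{lem:center}, every member of $\cD$ has as its center a point or a line of $\bar P$. The reductions $\bar u,\bar v$ of $u/t^\alpha$, $v/t^\beta$ are coordinates on $\bar P$, and $\Gamma$ acts on them by characters of finite order.

There is a semi-invariant variable $p\in\C[\bar u,\bar v]$ which is constant on every center. If all centers are points, take $p=\bar u$. Otherwise take a variable $p$ vanishing on one of the lines. By Lemma \ref{lem:parallel} it has no zeros on the other lines, so these are level sets of $p$. Since $\Gamma$ permutes the lines, it acts on $p$ by affine substitutions. After adding a constant, $p$ is semi-invariant.

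Suppose that $p$ involves both coordinates, with leading form $a(\bar v-c\bar u^e)^n$ as in \ref{sit:classical}(a). This form is semi-invariant, so $\beta-e\alpha\in\Z$. Hence the shear $v\mapsto v-ct^{\beta-e\alpha}u^e$ is defined over $K$. It preserves $P$ and lowers $\deg_{\bar u}p+\deg_{\bar v}p$. Repeating this, and applying $(u,v)\mapsto(v,-u)$ if necessary, we may assume that $\bar u$ is constant on every center.

The members of $\cD$ on whose centers $\bar u=c$ project into the disc $|u-ct^\alpha|\le|zt^\alpha|$. These discs are disjoint for distinct $c\in\C$, so we get a separated partition. If only one value $c$ occurred, then $ct^\alpha$ would be fixed by $\Gamma$. A translation over $K$ would then move $\cD$ into a smaller box, contrary to the choice of $P$.
\end{proof}

We need the non-archimedean Runge theorem in the following form.

\begin{lem}\label{lem:Runge}
Let $(E_i)$ be a finite family of pairwise disjoint discs permuted by $\Gamma$, and let $(q_i)$ be an equivariant family in $\bar K[T]$. For every $\varepsilon>0$ there is $q\in K[T]$ such that $|q-q_i|<\varepsilon$ on $E_i$ for all $i$.
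\end{lem}

\begin{proof}
We first ignore $\Gamma$ and find $q\in\bar K[T]$ by induction on the number of discs. If there are at least two, normalize the smallest disc containing them all to be $D$. The discs are then distributed among at least two residue classes $c\in\C$. By induction there is a polynomial $q_c$ which works for the discs of class $c$. Choose $e_c\in\C[T]$ congruent to $1$ modulo $(T-c)^n$, and to $0$ modulo $(T-c')^n$ for the other occurring classes $c'$. Then $q=\sum e_cq_c$ works for large $n$. Finally, replace $q$ by the average of its Galois conjugates.
\end{proof}

The next lemma lets us apply unrelated automorphisms to the parts of a separated partition, provided that we also move the parts far apart.

\begin{lem}\label{lem:pingpong}
Let $\cD=\bigsqcup_{i\in I}\cD_i$ be a separated partition. Let $(g_i)$ be an equivariant family in $\SAut_2(\bar K)$, and let $(c_i)$ be an equivariant family of distinct elements of $\bar K$. For every $\lambda\in K$ with $|\lambda|$ large enough there is $g\in\SAut_2(K)$ such that
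$$g(\Delta)=g_i(\Delta)+(\lambda c_i,0)\qquad\text{for all }i\in I,\ \Delta\in\cD_i.$$
\end{lem}

\begin{proof}
Write the $g_i$ as products of shears in an equivariant way. Inserting identities, we may assume that these products have the same length, and that their $j$-th factors change the same coordinate for each $j$. Let $\Omega_i$ be the union of the members of $\cD_i$. Choose $r$ so that $\Omega_i$ and its images under all partial products lie in $\{|u|,|v|\le r\}$. Take $|\lambda|$ so large that the discs $E_i=\{|T-\lambda c_i|\le r\}$ are disjoint.

Consider the following sequence of maps, applied to $\Omega_i$:
\begin{itemize}
\item[(1)] the translation by $(0,\lambda c_i)$;
\item[(2)] the translation by $(\lambda c_i,0)$;
\item[(3)] the factors of $g_i$, written in the coordinates $(u-\lambda c_i,\ v-\lambda c_i)$;
\item[(4)] the translation by $(0,-\lambda c_i)$.
\end{itemize}
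Each of them adds to one coordinate a polynomial, depending equivariantly on $i$, in the other coordinate. For different $i$ this other coordinate ranges over disjoint discs permuted by $\Gamma$. In (1) these are the smallest discs containing the sets $u(\Omega_i)$, and in (2)--(4) they are the discs $E_i$. By Lemma \ref{lem:Runge}, each map of the sequence can be approximated, for all $i$ at once, by a single shear over $K$. Polynomial maps are Lipschitz on bounded sets. Hence the product $g$ of these shears can be made arbitrarily close to $g_i+(\lambda c_i,0)$ on $\Omega_i$, and \ref{sit:inclusion} applies.
\end{proof}

Families $(c_i)$ as in the lemma always exist: take pairwise non-conjugate primitive elements of the fields corresponding to the $\Gamma$-orbits in $I$, together with their conjugates.

\begin{prop}\label{prop:normal}
Let $\cD$ be a configuration over $K$.
\begin{itemize}
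\item[(a)] Every $\Delta\in\cD$ is mapped onto a box by some element of $\SAut_2(K_\Delta)$.
\item[(b)] Let $(g_\Delta)_{\Delta\in\cD}$ be an equivariant family in $\SAut_2(\bar K)$, and let $(c_\Delta)$ be an equivariant family of distinct elements of $\bar K$. For every $\lambda\in K$ with $|\lambda|$ large enough there is $g\in\SAut_2(K)$ such that $g(\Delta)=g_\Delta(\Delta)+(\lambda c_\Delta,0)$ for all $\Delta\in\cD$.
\item[(c)] Let $\sigma\colon\cD\to\cD'$ be an equivariant bijection of configurations. Suppose that every $\Delta\in\cD$ is mapped onto $\sigma(\Delta)$ by an element of $\SAut_2(K_\Delta)$. Then $\sigma$ is induced by a single element of $\SAut_2(K)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{lem:split} to the configuration $\{\Delta\}$ over $K_\Delta$.

(b) We claim that after applying an element of $\SAut_2(K)$ the partition of $\cD$ into singletons is separated. We argue by induction on the cardinality of $\cD$, for all finite extensions of $K$ at once. If $\cD$ has at least two members, take a separated partition $\bigsqcup\cD_i$ given by Lemma \ref{lem:split}. Each $\cD_i$ is a smaller configuration over the fixed field of its stabilizer. By induction there is an automorphism $g_i$ over this field which makes the $u$-projections of the members of $\cD_i$ disjoint. Choose the $g_i$ equivariantly and apply Lemma \ref{lem:pingpong} with large $|\lambda|$. This proves the claim. Now apply Lemma \ref{lem:pingpong} to the partition into singletons.

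(c) Choose an equivariant family with $g_\Delta(\Delta)=\sigma(\Delta)$. Apply (b) to $\cD$ with this family, and to $\cD'$ with the family of identities, using the same $c_\Delta$ and $\lambda$. Both configurations are then mapped to the same one, compatibly with $\sigma$.
\end{proof}

\section{Classification of plane fibrations up to $B$-isomorphism}\label{sec:relative}

\begin{sit}[\emph{The configurations of a plane fibration}]\label{sit:dictionary}
Let $W\to B$ be a plane fibration. Fix a finite set $S\subset B$ and a trivialization of $W$ over $B^\circ=B\setminus S$, with fiber coordinates $u,v$. For $b\in S$ let $K_b=\C((t))$ be the completion of $\C(B)$ at $b$, and let $\widetilde W$ be as in Definition \ref{def:plane}.

The scheme $\widetilde W$ is regular and affine. It remains affine if we remove all planes of the closed fiber but one. By Sathaye's theorem \ref{sit:classical}(c), what is left is an affine plane over $\C[[t^{1/N}]]$. So the $D$-points of $\widetilde W$ form a disjoint union of polydiscs, one for each plane. We obtain a configuration $\cD_b$ over $K_b$. Since $W$ is normal,
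\begin{equation}\label{eq:ring}
\cO(W)=\{f\in\cO(B^\circ)[u,v]\ :\ |f|\le1\text{ on every }\Delta\in\cD_b,\ b\in S\}.
\end{equation}

Suppose that the plane fibration is regular. By Example \ref{ex:plane}.2, a component $F$ of multiplicity $m$ corresponds to a Galois orbit of $m$ polydiscs $\Delta$. They are defined over $K_\Delta=\C((z))$, where $z^m=t$, so $\cD_b$ is regular. The parameter $z$ and a frame of $\Delta$ over $K_\Delta$ are formal coordinates on $W$ along $F$. Therefore
\begin{equation}\label{eq:volume}
\vol\Delta=|z|^{\,k+1-m},\qquad\text{where }k=\ord_F(dt\wedge du\wedge dv).
\end{equation}
\end{sit}

\begin{lem}\label{lem:approx}
For each $b\in S$ let $\cD_b$ be a configuration over $K_b$, and let $g_b\in\SAut_2(K_b)$. There is an automorphism $g$ of $B^\circ\times\A^2$ over $B^\circ$ such that $g(\Delta)=g_b(\Delta)$ for all $b\in S$ and $\Delta\in\cD_b$.
\end{lem}

\begin{proof}
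Write the $g_b$ as products of shears following a common pattern. Since $B$ is affine, $\cO(B^\circ)$ is dense in $\prod_{b\in S}K_b$. Approximate the coefficients of the shears by elements of $\cO(B^\circ)$ and use \ref{sit:inclusion}.
\end{proof}

\begin{prop}\label{prop:existence}
Let regular configurations $\cD_b$, $b\in S$, be given. Then the right hand side of \eqref{eq:ring} is the coordinate ring of $X\times\A^1$ for a smooth affine surface $X$ which is $\A^1$-fibered over $B$. The configurations of this plane fibration are the $\cD_b$.
\end{prop}

\begin{proof}
Adding to $S$ a point with the configuration $\{D^2\}$ does not change the ring. So we may assume that $S$ is the divisor of a function $h\in\cO(B)$.

By regularity, every $\Delta\in\cD_b$ is mapped by an element of $\SAut_2(K_\Delta)$ onto a box $\{|u|\le r,\ |v|\le1\}$ with $r\in|K_\Delta^\times|$. By Proposition \ref{prop:normal}(b) and Lemma \ref{lem:approx} we may therefore assume that $\Delta=E_\Delta\times D$. Here the discs $E_\Delta$, $\Delta\in\cD_b$, are disjoint, and $E_\Delta$ has a center in $K_\Delta$ and radius in $|K_\Delta^\times|$.

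Let $B'\to B$ be the cyclic cover $z^N=h$, where $N$ is divisible by all the degrees $[K_\Delta:K_b]$. Let $B'^\circ$ be the preimage of $B^\circ$, and let $b'$ be the point over $b\in S$. Write $E_\Delta=\{|u-a|\le|z|^l\}$ with $a\in\cO(B'^\circ)$. For each $\Delta$ glue to $B'^\circ\times\A^1$ the chart $(B'^\circ\cup\{b'\})\times\A^1$ with fiber coordinate $(u-a)/z^l$. This gives a smooth scheme $X'$ with one additional line for each $\Delta$.

By Lemma \ref{lem:Runge} and approximation of coefficients, there is $q\in\cO(B'^\circ)[u]$ which is regular on $X'$ and takes distinct constant values on the additional lines. Consider the induced morphism $X'\to B'\times\A^1$. Over $B'^\circ\cup\{b'\}$, remove from $\A^1$ the values of $q$ on all the lines over $b'$ but one. The preimage of the resulting affine open set is a principal open subset of one chart. So this morphism is affine, and $X'$ is an affine surface.

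The group $\mu_N$ acts on $X'$, and the action is free over $B'^\circ$. The stabilizer of an additional line fixes it pointwise, by the condition on the center and the radius of $E_\Delta$. Hence $X=X'/\mu_N$ is smooth. By construction $X\times\A^1$ has the configurations $\cD_b$, and \eqref{eq:ring} applies.
\end{proof}

\begin{thm}\label{thm:relative}
Let $W\to B$ and $W'\to B$ be plane fibrations.
\begin{itemize}
\item[(a)] If $W\times\A^n\cong_BW'\times\A^n$ for some $n$, then $W\cong_BW'$.
\item[(b)] Suppose that both fibrations are regular. Every bijection over $B$ between their fiber components which preserves the multiplicities and the canonical class is induced by an isomorphism $W\cong_BW'$.
\end{itemize}
\end{thm}

\begin{proof}
Trivialize both fibrations over the same $B^\circ=B\setminus S$, with fiber coordinates $(u,v)$ and $(u',v')$. Let $\cD_b$ and $\cD'_b$ be their configurations. By Lemma \ref{lem:approx} and \eqref{eq:ring}, it suffices to find bijections $\sigma\colon\cD_b\to\cD'_b$ satisfying the hypothesis of Proposition \ref{prop:normal}(c).

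(a) Over $B^\circ$ the given isomorphism $\Phi$ is an automorphism of $B^\circ\times\A^{n+2}$. Its Jacobian is a unit on $B^\circ$, and after rescaling $u'$ we may assume that it equals $1$. For $b\in S$ and a common $N$, the map $\Phi$ induces a Galois equivariant isomorphism $\widetilde W\times\A^n\cong\widetilde W'\times\A^n$. This gives an equivariant bijection $\sigma\colon\cD_b\to\cD_b'$ such that $\Phi(\Delta\times D^n)=\sigma(\Delta)\times D^n$. Written in frames, $\Phi$ is an automorphism over $D$, so $\vol\Delta=\vol\sigma(\Delta)$.

By Proposition \ref{prop:normal}(a), elements of $\SAut_2(K_\Delta)$ map $\Delta$ and $\sigma(\Delta)$ onto boxes, say with radii $(r,s)$ and $(r',s')$. We have $rs=r's'$. The group $\mathrm{Gal}(\bar K_b/K_\Delta)$ acts linearly on the residue plane of each box. Its two characters determine, and are determined by, the classes of the radii in $|\bar K_b^\times|/|K_\Delta^\times|$. The reduction of $\Phi$ is an equivariant isomorphism between the products of these two planes with $\A^n$. Comparing tangent representations at fixed points, we see that the unordered pairs $\{r,s\}$ and $\{r',s'\}$ agree modulo $|K_\Delta^\times|$. Hence a diagonal or antidiagonal matrix in $\mathrm{SL}_2(K_\Delta)$ maps one box onto the other.

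(b) Let $\eta$ be a nonzero rational $1$-form on $B$. Identify the fiber components by the given bijection. Then the divisors of $\eta\wedge du\wedge dv$ and $\eta\wedge du'\wedge dv'$ differ by the pullback of a principal divisor on $B$. Enlarging $S$ and rescaling $u'$, we may assume that they are equal. Corresponding components give Galois orbits of the same size $m$, and $K_b$ has only one extension of degree $m$. So the bijection lifts to equivariant bijections $\sigma\colon\cD_b\to\cD_b'$. By \eqref{eq:volume} they preserve volumes. Two polydiscs of equal volume defined over $K_\Delta$ differ by an element of $\SAut_2(K_\Delta)$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Recognition of cylinders}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The implication (ii)$\Rightarrow$(iii) follows from \ref{sit:dictionary} and Proposition \ref{prop:existence}. For (iii)$\Rightarrow$(i), recall that the fibers of $X$ are disjoint unions of lines, and that $H_3=0$ for a smooth affine surface. The last assertion follows from Theorem \ref{thm:relative}(b).

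For (i)$\Rightarrow$(ii) we use a homological argument of the kind found in \cite{Ka}. Let $W$ be trivial over $B^\circ$, and let $E$ be the complement of $B^\circ\times\A^2$ in $W$, with its reduced structure. It is a smooth divisor, and $B^\circ\times\A^2$ has no homology in degrees above $1$. The Gysin sequence gives
$$H_1(E,\Z)\cong H_3(W,\Z)=0,\qquad H_2(E,\Z)\cong H_4(W,\Z)=0.$$
So every component $F$ of $E$ is acyclic.

Since $H_1(F,\Z)=0$, the \'etale cyclic cover of Example \ref{ex:plane}.2 is trivial over $F$. Remove from this cover all copies of $F$ but one. Then $F$ becomes the closed fiber $\{z=0\}$ of a smooth affine scheme over $\C[[z]]$ with generic fiber $\Spec\C((z))[u,v]$. Let $j$ be the least integer for which $z^j\partial/\partial u$ is regular on this scheme. This derivation induces a nonzero locally nilpotent derivation of $\cO(F)$.

A smooth acyclic affine surface is factorial and has only constant units \cite{Fu2}. An affine surface with these two properties and a nontrivial $\G_a$-action is a plane \cite{Mi1}. Hence $F\cong\A^2$.
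\end{proof}

\subsection{Cancellation}

\begin{lem}\label{lem:vertical}
Let $\pi\colon W\to B$ be an $\A^2$-fibration which is not mobile. Then $\pi\circ\gamma$ is constant for every morphism $\gamma$ from $\A^1$ to the smooth locus of $W$.
\end{lem}

\begin{proof}
If $B\not\cong\A^1$, there is no nonconstant morphism $\A^1\to B$. Let $B=\A^1$, and let the fibers over $b_1\ne b_2$ have no reduced component. Suppose that $p=\pi\circ\gamma$ has degree $e>0$. All roots of $p-b_1$ and $p-b_2$ are multiple. So $p'$ has at least $e/2+e/2$ zeros counted with multiplicity, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Examples \ref{ex:plane}, $\pi\colon W\to B$ is a plane fibration. Let $\Phi\colon Y\times\A^n\to W\times\A^n$ be an isomorphism. Then $Y$ is a normal affine threefold. For a smooth point $y\in Y$, the image of $\{y\}\times\A^n$ lies in the smooth locus of $W\times\A^n$. By Lemma \ref{lem:vertical} it lies over one point of $B$. Hence there is a morphism $Y\to B$ such that $\Phi$ is an isomorphism over $B$.

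Base change, normalization, and passage to a fiber commute with taking the product with $\A^n$. So \ref{sit:classical}(d) applies to the general fiber of $Y$ and to each connected component of the closed fibers of the schemes $\widetilde Y$. It shows that $Y\to B$ is a plane fibration. By Theorem \ref{thm:relative}(a), $Y\cong W$.
\end{proof}

\section{Plane fibrations over the affine line}\label{sec:mobile}

In this section all plane fibrations are regular and have base $\A^1=\Spec\C[t]$. By Proposition \ref{prop:existence} and Theorem \ref{thm:relative}(b), we may replace a given threefold by the one defined by any regular configurations with the same multiplicities and canonical class. We will choose these configurations so that a second plane fibration becomes visible.

\begin{nota}
Let $\mathbf m=(m_0,\dots,m_\rho)$ be a vector of positive integers, and let $\mathbf k=(k_0,\dots,k_\rho)\in\Z^{\rho+1}$. We denote by $W(\mathbf m,\mathbf k)$ the plane fibration whose fibers over $t\ne0$ are reduced planes, whose fiber over $0$ is $\sum m_jF_j$, and whose canonical class is $\sum k_jF_j$. It exists by Proposition \ref{prop:existence}, applied to distant translates of boxes with the volumes \eqref{eq:volume}. It is unique by Theorem \ref{thm:relative}(b).

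We describe the polydiscs of a component $F_j$ by formulas
$$t=t_j+z^{e_j},\qquad u=u(z,a,b),\qquad v=v(z,a,b).$$
Here $F_j$ lies over $t_j\in\C$ and has multiplicity $e_j$. One polydisc is obtained by letting $(a,b)$ range over $D^2$, and the others are its conjugates. Then $(z,a,b)$ are formal coordinates along $F_j$.
\end{nota}

\subsection{Elementary transformations of toric models}

Let $T$ be a two-dimensional torus with cocharacter lattice $\Lambda$, and let $\Sigma_0$ be the affine toric surface of a nonzero cone $\tau\subset \Lambda_{\mathbb R}$. Let $\nu_1,\dots,\nu_n$ be distinct primitive vectors outside $\tau$. Add to $\Sigma_0$ the one-dimensional orbits corresponding to the rays of the $\nu_j$. On each of these orbits blow up one point, and remove the proper transform of the orbit. We write
$$\Sigma(\nu_1,\dots,\nu_n)=\Sigma_0\sqcup E_1\sqcup\dots\sqcup E_n$$
for any surface obtained in this way. The $E_j$ are lines, and a character $\chi$ has order $\langle\chi,\nu_j\rangle$ along $E_j$.

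The next lemma is a form of the reversion of zigzags \cite{DG}. We prove it with the elementary transformations familiar from cluster varieties \cite{GHK}.

\begin{lem}\label{lem:flip}
Suppose that all the $\nu_j$ lie in one connected component of $\Lambda_{\mathbb R}\setminus(\tau\cup-\tau)$. Then $\Sigma(\nu_1,\dots,\nu_n)$ is isomorphic to a surface $\Sigma(-\nu_1,\dots,-\nu_n)$, with lines $E_1',\dots,E_n'$. The isomorphism preserves each boundary curve of $\Sigma_0$, and near these curves it multiplies every character by an invertible function. The divisors $E_j+E_j'$ are principal.
\end{lem}

\begin{proof}
Number the $\nu_j$ by decreasing angle from $\tau$, and reverse them one at a time in this order. At the $j$-th stage, $\tau\setminus\{0\}$ and the vectors $-\nu_1,\dots,-\nu_{j-1},\nu_{j+1},\dots,\nu_n$ lie strictly on one side of the line $\mathbb R\nu_j$. Choose a basis $(\xi,\chi)$ of characters such that $\langle\xi,\nu_j\rangle=1$, $\langle\chi,\nu_j\rangle=0$, and $\chi$ is positive on that side. Then $\chi$ is regular on the current surface and vanishes on all its boundary curves except $E_j$. For some $\gamma\in\C^\times$ we have
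$$T\cup E_j=\{\xi\xi'=\chi-\gamma,\ \chi\neq0\},\qquad E_j=\{\xi=0\}.$$

Consider the birational map $(\xi,\chi)\mapsto(\xi/(\chi-\gamma),\chi)=(1/\xi',\chi)$. On $T\cup E_j$ it identifies $\{\xi'\ne0\}$ with $T$, and it identifies $E_j'=\{\xi'=0\}$ with a line attached along $-\nu_j$. On the toric surface given by $\tau$ and the other rays, it is the map
$$x\mapsto\nu_j\big((\chi(x)-\gamma)^{-1}\big)\cdot x.$$
This is an automorphism of the neighborhood $\{\chi\ne\gamma\}$ of the boundary. It preserves each boundary curve and multiplies characters by powers of $\chi-\gamma$. It lifts to the blowups if their centers are moved accordingly. These two isomorphisms glue. Finally, $E_j+E_j'$ is the divisor of $\chi-\gamma$.
\end{proof}

We will combine the lemma with the following observation. Suppose that a morphism from an affine threefold to a surface is smooth over a closed line, and that all its fibers over this line are lines. Then the preimage of the line is an $\A^1$-bundle over $\A^1$, hence a plane.

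\subsection{The Euclidean algorithm on multiplicities}

\begin{lem}\label{lem:sign}
$W(\mathbf m,\mathbf k)\cong W(\mathbf m,-\mathbf k)$.
\end{lem}

\begin{proof}
Choose integers $a_j$ such that the vectors $\nu_j=(m_j,a_j)$, $0\le j\le\rho$, are primitive and distinct. Realize $W=W(\mathbf m,\mathbf k)$ by the polydiscs
$$t=z^{m_j},\qquad u=z^{a_j}(1+za),\qquad v=z^{k_j-m_j-a_j}\,b.$$
These polydiscs and their conjugates have disjoint $u$-projections, and $dt\wedge du\wedge dv$ has order $k_j$ along $F_j$.

Let $\Sigma_0=\Spec\C[t^{\pm1},u]$. Along $F_j$ the character $u^{m_j}t^{-a_j}$ equals $1+m_jza$ modulo $z^2$. So $(t,u)$ extends to a smooth morphism $\psi\colon W\to\Sigma(\nu_0,\dots,\nu_\rho)$ all of whose fibers are lines, and $\psi^*E_j=F_j$. Identify the target with $\Sigma(-\nu_0,\dots,-\nu_\rho)$ by Lemma \ref{lem:flip}. On the latter surface the character $t^{-1}$ is regular. Its zero fiber is $\sum m_jE_j'$, and its other fibers are lines. Its pullback to $W$ is therefore a plane fibration with zero fiber $\sum m_jF_j'$, where $F'_j=\psi^*E_j'$. Since $F_j\sim-F_j'$, we have $K_W\sim-\sum k_jF_j'$.
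\end{proof}

Now let $W\to\A^1$ be any mobile plane fibration. We may assume that each fiber over $t\ne0$ has a reduced component. Choose one reduced component in each of these fibers, and choose any component $F_0$ over $0$. Let $F_1,\dots,F_\rho$ be all the components that were not chosen, and put $m_j=\ord_{F_j}t\ge0$. Then
\begin{equation}\label{eq:Pic}
\Pic W=\Big(\bigoplus_{j=0}^\rho\Z F_j\Big)\Big/\,\Z\sum_{j=0}^\rho m_jF_j.
\end{equation}
Write $K_W\sim\sum_{j=0}^\rho k_jF_j$. For $\mathbf n=(n_1,\dots,n_\rho)\in\Z^\rho$ put
\begin{align*}
\mathbf m[\mathbf n]&=(m_0,\ m_1+n_1m_0,\dots,\ m_\rho+n_\rho m_0),\\
\mathbf k[\mathbf n]&=(k_0,\ k_1+n_1k_0,\dots,\ k_\rho+n_\rho k_0).
\end{align*}

\begin{prop}\label{prop:slide}
Suppose that the $n_j$ are sufficiently large, that $n_j\equiv-m_j\pmod{m_0}$, and that the numbers $m_j'=m_j+n_jm_0$, $1\le j\le\rho$, are distinct. Then $W\cong W(\mathbf m[\mathbf n],\mathbf k[\mathbf n])$.
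\end{prop}

\begin{proof}
\emph{A model of $W$.} Put $m=m_0$ and $c=-1-k_0$. The group $\mu_m$ acts freely on
$$\{xy=\zeta^m-1\}\times\A^1_w$$
with weights $(1,-1,1,c)$ on $(x,y,\zeta,w)$. Let $W^\circ$ be the quotient. The function $t=x^m$ is a plane fibration on $W^\circ$ with zero fiber $mF_0$. It is trivial over $t\neq0$, with coordinates $u=\zeta/x$ and $v=w/x^c$. The form
$$\omega=\frac{dt\wedge du\wedge dv}{t}=m\,x^{k_0}\,\frac{dx\wedge d\zeta\wedge dw}{x}$$
has divisor $k_0F_0$ on $W^\circ$. Put $f=xy=tu^m-1$.

For $j\ge1$ let $F_j$ lie over $t_j$ with multiplicity $e_j$, and put $p_j=(n_j+m_j)/m\in\Z$. Choose an integer $q_j$ such that, with $l_j=k_j+m_j-e_j-q_j$,
\begin{equation}\label{eq:conditions}
mq_j+cm_j>0,\qquad l_j+p_j\ge2,\qquad \gcd(m_j',\ q_j-cn_j)=1.
\end{equation}
This is possible for large $n_j$. Indeed, the two inequalities define an interval of length $m_j'/m^2-O(1)$. By inclusion and exclusion, the number of admissible $q_j$ is at least $\varphi(m'_j)/m^2-2^{s}-O(1)$, where $\varphi$ is Euler's function and $s$ is the number of prime divisors of $m_j'$. This tends to infinity with $m_j'$.

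Choose $\gamma_j\in\C^\times$ with distinct complex moduli, and add to the configurations of $W^\circ$ the polydiscs
\begin{equation}\label{eq:germ}
t=t_j+z^{e_j},\qquad u=\gamma_jz^{-p_j}(1+z)+z^{l_j}b,\qquad v=z^{q_j}(1+za).
\end{equation}
The first two terms of $u$ show that these polydiscs and their conjugates are pairwise disjoint. On them $|f|=|z|^{-n_j}>1$, whereas $|f|\le1$ on the polydiscs of $W^\circ$. So we obtain regular configurations. In the coordinates \eqref{eq:germ} the order of $\omega$ is
$$(e_j-1-m_j)+l_j+(q_j+1)=k_j.$$
Hence we may assume that $W=W^\circ\sqcup F_1\sqcup\dots\sqcup F_\rho$, with the charts \eqref{eq:germ}.

\smallskip
\emph{A morphism to a surface.} Let $\Sigma_0=\A^2_{y,w}/\mu_m$, and let $C\subset\Sigma_0$ be the image of $\{y=0\}$. The functions
$$Y=y^m=f^m/t,\qquad V=wy^c=vf^c$$
form a basis of the characters of the torus of $\Sigma_0$. The projection $\psi\colon W^\circ\to\Sigma_0$ is a trivial $\A^1$-bundle over $\Sigma_0\setminus C$, with fiber coordinate $\zeta y$. The preimage of $C$ is a plane $F_0'$, along which $Y$ has order $m$.

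The orders of $(Y,V)$ along $F_j$ form the vector $\nu_j=(-m_j',\ q_j-cn_j)$. These vectors are distinct, and they are primitive by \eqref{eq:conditions}. Each $\nu_j$ is negative on $y^m$ and, again by \eqref{eq:conditions}, positive on $w^m=v^mt^c$. So they satisfy the hypothesis of Lemma \ref{lem:flip}. Since $l_j+p_j\ge2$, the primitive character $Y^{q_j-cn_j}V^{m_j'}$ has along $F_j$ the form
$$\alpha+z(\alpha'a+\alpha'')\pmod{z^2},\qquad \alpha,\alpha',\alpha''\in\C,\quad\alpha\alpha'\ne0.$$
A character of order $1$ along $F_j$ equals $z$ times a unit. Thus $\psi$ extends to a morphism $W\to\Sigma=\Sigma(\nu_1,\dots,\nu_\rho)$ with $\psi^*E_j=F_j$. Over $\Sigma\setminus C$ it is smooth, and its fibers are lines.

\smallskip
\emph{The second fibration.} Identify $\Sigma$ with $\Sigma(-\nu_1,\dots,-\nu_\rho)$ by Lemma \ref{lem:flip}. On the latter surface the character $Y$ is regular. It vanishes on the disjoint curves $C,E'_1,\dots,E'_\rho$, with order $m_j'$ along $E_j'$, and its other fibers are lines. Near $C$ it differs from the old $Y$ by a unit. So its pullback to $W$ is a plane fibration whose only degenerate fiber is
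$$mF_0'+\sum_{j\ge1}m_j'F_j',\qquad F_j'=\psi^*E_j'.$$
We have $F_j\sim-F_j'$ for $j\ge1$, and $\operatorname{div}f=F_0+F_0'-\sum_{j\ge1}n_jF_j$. Therefore
$$K_W\sim-k_0F_0'-\sum_{j\ge1}(k_j+n_jk_0)F_j'.$$
Thus $W\cong W(\mathbf m[\mathbf n],-\mathbf k[\mathbf n])$, and Lemma \ref{lem:sign} completes the proof.
\end{proof}

\begin{cor}\label{cor:reduced}
If $W$ has a mobile plane fibration and $\Pic W$ is torsion free, then $W$ has a plane fibration over $\A^1$ in which every fiber has a reduced component.
\end{cor}

\begin{proof}
By Proposition \ref{prop:slide} we may assume that $W=W(\mathbf m,\mathbf k)$. By \eqref{eq:Pic} the numbers $m_0,\dots,m_\rho$ have no common prime factor. If $\rho=0$ there is nothing to prove, so let $\rho\ge1$.

\smallskip
\noindent{\bf Claim.} \emph{Suppose that $\mathbf n\equiv-r(m_1,\dots,m_\rho)\pmod{m_0}$ for an integer $r\ge0$, and that $\mathbf m[\mathbf n]$ is positive. Then $W(\mathbf m,\mathbf k)\cong W(\mathbf m[\mathbf n],\mathbf k[\mathbf n])$.}
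\smallskip

The operations $[\mathbf n]$ compose additively and do not change the residues of the $m_j$ modulo $m_0$. Apply Proposition \ref{prop:slide} $r+1$ times to the first threefold and once to the second. The congruence on $\mathbf n$ allows us to choose the last step on each side, as large as needed, so that both sides reach the same pair of vectors. This proves the claim.

\smallskip
Any index can play the role of $0$ in the claim. Taking $r=0$, we may add $m_j^2$ to $m_0$ for any $j\ge1$, without changing the other multiplicities. Every prime dividing $m_1$ fails to divide some $m_j$. By the Chinese remainder theorem we can thus arrange that $\gcd(m_0,m_1)=1$.

Now $n_1$ in the claim can be any integer with $m_1+n_1m_0>0$: choose $r$ accordingly, and then choose $n_2,\dots,n_\rho\ge0$. The same holds with the indices $0$ and $1$ exchanged. The Euclidean algorithm then makes $m_0$ or $m_1$ equal to $1$.
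\end{proof}

\subsection{Proof of Theorem \ref{thm:mobile} and its corollaries}

Suppose that every fiber of a plane fibration $W\to\A^1$ has a reduced component, and choose one in each fiber. By \eqref{eq:Pic}, the remaining components $F_1,\dots,F_\rho$, taken in any order, form a basis of $\Pic W$. We call a basis of $\Pic W$ \emph{geometric} if it arises in this way from some plane fibration on $W$.

\begin{lem}\label{lem:move}
Let $F_1,\dots,F_\rho$ be as above, and let $n_1,\dots,n_\rho$ be positive integers. Then $W$ has a plane fibration over $\A^1$ whose zero fiber is $F_0'+\sum n_jF_j$ for some plane $F_0'$, and whose other fibers are reduced planes.
\end{lem}

\begin{proof}
Let $F_j$ lie over $t_j$ with multiplicity $e_j$, and write $K_W\sim\sum_{j\ge1}k_jF_j$. Put $l_j=k_j-e_j-n_j$. Choose a positive integer $N$ which is greater than all $-l_j$ and prime to all $e_j$. Represent the chosen reduced components by $D^2$, and represent $F_j$ by
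$$t=t_j+z^{e_j},\qquad u=z^{n_j}(1+za),\qquad v=\gamma_jz^{-N}+z^{l_j}b,$$
where the $\gamma_j\in\C^\times$ have distinct complex moduli. Over each point of $\A^1$ the resulting polydiscs have disjoint $v$-projections, and $dt\wedge du\wedge dv$ has order $k_j$ along $F_j$. So we may assume that
$$W=\Spec\C[t,u,v]\sqcup F_1\sqcup\dots\sqcup F_\rho$$
with these charts. Along $F_j$ the function $u$ is $z^{n_j}$ times a unit. Hence $u$ is the required fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobile}]
By Corollary \ref{cor:reduced}, $\Pic W$ has a geometric basis $(F_1,\dots,F_\rho)$. We claim that every basis is geometric; we may assume $\rho\ge1$. Apply Lemma \ref{lem:move} with $n_1=1$, and choose $F_1$ as the reduced component of the new zero fiber. This shows that
$$\Big(-F_1-\sum_{j\ge2}n_jF_j,\ F_2,\dots,F_\rho\Big)$$
is a geometric basis for all positive $n_2,\dots,n_\rho$. Doing this twice adds to $F_1$ an arbitrary integral combination of $F_2,\dots,F_\rho$. These substitutions and the permutations generate $\mathrm{GL}_\rho(\Z)$, which proves the claim.

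Let $\theta\colon\Pic W\to\Pic W'$ be an isomorphism with $\theta(K_W)=K_{W'}$. By the claim applied to $W'$, it sends a geometric basis of $\Pic W$ to a geometric basis of $\Pic W'$. Apply Lemma \ref{lem:move} to both bases with all $n_j=1$. Then $\theta$ is given by a bijection of the components of the new fibrations which preserves multiplicities and the canonical class. By Theorem \ref{thm:relative}(b), it is induced by an isomorphism $W\cong W'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GDF}]
The surface $X$ is obtained from $\Spec\C[t,u]$ by successive fibered modifications \cite[\S1]{FKZ2}. Each of them raises by one the order of $dt\wedge du$ along the components that it creates. So $K_X\sim\sum l_{i,j}F_{i,j}$. In the basis $(F_{i,j})_{j\ge2}$ of $\Pic X=\Pic(X\times\A^1)$, this class has coordinates $l_{i,j}-l_{i,1}$. Thus $\rho(X)$ is the rank of the Picard group, and $d(X)$ is the divisibility of the canonical class.

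The cylinder $X\times\A^1$ contains $\A^3$ as an open subset, so it dominates no smooth affine curve other than $\A^1$. Two vectors of $\Z^\rho$ are equivalent under $\mathrm{GL}_\rho(\Z)$ exactly when they have the same divisibility. The corollary now follows from Theorem \ref{thm:mobile}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Giz}]
If $X$ had no nontrivial $\G_a$-action, then every $\G_a$-action on $X\times\A^1$ would fix $\cO(X)$; see \cite[Lem.\ 2]{BML} and \cite[\S1.1]{FKZ1}. Hence $X$ is $\A^1$-fibered over a smooth affine curve. By Lemma \ref{lem:vertical} this fibration is mobile. By Corollary \ref{cor:reduced}, Lemma \ref{lem:move}, and Theorem \ref{thm:structure}, $X\times\A^1$ is the cylinder over a GDF surface over $\A^1$ with at most one degenerate fiber. Every such cylinder is isomorphic to the cylinder over a Gizatullin surface, by \cite[Thm.\ 1]{BML} or \cite[Thm.\ 2.3]{FKZ2}.
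\end{proof}

\begin{thebibliography}{ADWW}

\bibitem[AM]{AM} S.~S.~Abhyankar, T.~T.~Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[ADWW]{ADWW} A.~Asok, A.~Dubouloz, M.~Wendt, T.~Wittich, \emph{On biregular cancellation: reconsidering the theorem economy}, arXiv:2612.13509.

\bibitem[BML]{BML} T.~Bandman, L.~Makar-Limanov, \emph{Nonstability of the AK invariant}, Michigan Math. J. 53 (2005), 263--281.

\bibitem[DG]{DG} V.~I.~Danilov, M.~H.~Gizatullin, \emph{Automorphisms of affine surfaces. I, II}, Math. USSR Izv. 9 (1975), 493--534; 11 (1977), 51--98.

\bibitem[Du1]{Du1} A.~Dubouloz, \emph{Complements of hyperplane sub-bundles in projective spaces bundles over $\mathbb P^1$}, Math. Ann. 361 (2015), 259--273.

\bibitem[Du2]{Du2} A.~Dubouloz, \emph{$\A^1$-cylinders over smooth $\A^1$-fibered affine surfaces}, arXiv:2002.12838.

\bibitem[vdE]{vdE} A.~van den Essen, \emph{Polynomial automorphisms and the Jacobian conjecture}, Progress in Math. 190, Birkh\"auser, 2000.

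\bibitem[FKZ1]{FKZ1} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{Cancellation for surfaces revisited. I}, arXiv:1610.01805.

\bibitem[FKZ2]{FKZ2} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{Cancellation for surfaces revisited. II}, arXiv:1801.02274.

\bibitem[Fu1]{Fu1} T.~Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\bibitem[Fu2]{Fu2} T.~Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA 29 (1982), 503--566.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.

\bibitem[Ka]{Ka} S.~Kaliman, \emph{Polynomials with general $\C^2$-fibers are variables}, Pacific J. Math. 203 (2002), 161--190.

\bibitem[KZ]{KZ} S.~Kaliman, M.~Zaidenberg, \emph{Families of affine planes: the existence of a cylinder}, Michigan Math. J. 49 (2001), 353--367.

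\bibitem[Mi1]{Mi1} M.~Miyanishi, \emph{An algebraic characterization of the affine plane}, J. Math. Kyoto Univ. 15 (1975), 169--184.

\bibitem[Mi2]{Mi2} M.~Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[MS]{MS} M.~Miyanishi, T.~Sugie, \emph{Affine surfaces containing cylinderlike open sets}, J. Math. Kyoto Univ. 20 (1980), 11--42.

\bibitem[OAI]{OAI} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, 2026, github.com/openai/math.

\bibitem[Sa]{Sa} A.~Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\bibitem[Su]{Su} M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\end{thebibliography}
\end{document}
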